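\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title[One-complemented subspaces of symmetric spaces]
{One-complemented subspaces of real symmetric sequence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an infinite dimensional real Banach space with a 1-symmetric
basis, and let $P$ be a contractive projection whose range has finite
codimension or contains infinitely many basis vectors. We prove that either
$P$ is an averaging projection, or the basis is equivalent to the unit vector
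basis of $\ell_p$ or $c_0$ and $P$ is contractive on that space as well. No
smoothness, strict convexity or strict monotonicity is assumed.
\end{abstract}
\maketitle

\section{Introduction}

A basic problem of isometric Banach space theory is to find the subspaces of a
given space that admit a projection of norm one. For complex spaces with a
1-unconditional basis, Kalton and Wood \cite{KW} proved that every such
subspace again has a 1-unconditional basis, and their theory leads to
descriptions in many concrete spaces \cite{R97}. Over the reals their theorem
is false \cite{BFL}, and no general theory has replaced it; see the survey
\cite{R01}.

Two real results are classical. In $\ell_p$, $1\le p<\infty$, $p\ne2$, the
1-complemented subspaces are the spans of disjoint vectors
\cite[Theorem~2.a.4]{LT}. In every symmetric space, a span of disjoint vectors
with coefficients $\pm1$ is the range of a contractive averaging projection
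\cite[Proposition~3.a.4]{LT}. Randrianantoanina \cite{R98} studied when the
second statement has a converse. She treated hyperplanes of Lorentz spaces
$\ell_{w,p}$, $p>1$, and those finite codimensional subspaces of Orlicz spaces
which contain a basis vector. Later work covers Orlicz and Musielak--Orlicz
spaces under smoothness assumptions \cite{R04,JKL}, and the spaces $\ell_{w,1}$
and their preduals and duals \cite{KLL}. These papers use explicit
formulas for the norm. For general symmetric spaces some restriction on the
subspace is unavoidable, because by a theorem of Lindenstrauss
\cite[Theorem~3.b.1]{LT} every space with an unconditional basis is
complemented in one of them.

We show that finite codimension is a sufficient restriction, in all infinite
dimensional symmetric spaces at once. Let $X$ be a real space with a
1-symmetric basis and let $P$ be a contractive projection whose range $Y$ has
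finite codimension or contains infinitely many basis vectors. Then:
\begin{enumerate}
\item if $X$ is not isomorphic to $c_0$ or to any $\ell_p$, then $P$ is an
averaging projection (Corollary~\ref{cor:main});
\item if $P$ is not an averaging projection, then it is also contractive on the
classical space to which $X$ is isomorphic (Theorem~\ref{main});
\item if $X$ is not isomorphic to $\ell_2$, then $Y$ has a 1-unconditional
basis (Corollary~\ref{cor:KW}).
\end{enumerate}
In particular, a single 1-complemented hyperplane other than $x_i=0$ or
$x_i=\pm x_j$ identifies $X$ as $\ell_p$ or $c_0$ up to an equivalent norm.
This may be compared with the isometric characterization of Calvert and
Fitzpatrick \cite{CF}, which uses a whole family of hyperplanes. Statement (3)
is the conclusion of the Kalton--Wood theorem for this class of projections.
We do not settle the general question \cite[Problem~1.4]{R01} of whether every
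1-complemented subspace of a real space with a 1-unconditional basis has an
unconditional basis.

Our method is to attach one fixed vector $g$, made of infinitely many elements
of $Y$, to an arbitrary vector $x$. The projection determines the size of a
norming functional of $x\oplus g$ on the coordinates of $g$, and symmetry
transfers this information to the coordinates of $x$. The use of norming
functionals fixed by $P^*$ goes back to Ando \cite{An} and underlies the
numerical positivity method of \cite{KR,R98}. Geometric progressions of
coefficients occur, for Orlicz spaces, in \cite[Theorem~6.1]{R97}. The second
derivatives used in \cite{R04,LRG} are not available here. We replace them by
an inequality along closed polygons, which is an instance of the cyclic
monotonicity of subdifferentials \cite{Ro}.

For terminology not explained below see \cite{LT}.

\section{Preliminaries}

From now on $X$ is an infinite dimensional real Banach space with a normalized
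1-symmetric basis $(e_i)_{i\in\N}$. Thus permutations and changes of sign of
the coordinates are isometries, and $\|x\|_\infty\le\|x\|\le\|x\|_1$. The norm
makes sense for families indexed by any countable set $I$; we denote the
resulting space by $X(I)$. We write $x\oplus z$ for the vector formed by
placing $x$ and $z$ on disjoint sets of coordinates. For a functional $\Phi$ we
put $\Phi_r=\Phi(e_r)$. It is {\it norming} for $v$ if $\|\Phi\|=1$ and
$\Phi(v)=\|v\|$.

The notation $X\approx\ell_p$ (or $X\approx c_0$) means that $(e_i)$ is
equivalent to the unit vector basis of that space. If $X\not\approx c_0$, then
$\lambda(n)=\|e_1+\dots+e_n\|\to\infty$. If $X\not\approx\ell_1$, then
$\Phi_r\to0$ for every $\Phi\in X^*$. Indeed, if $|\Phi_r|\ge\e$ for infinitely
many $r$, then symmetry gives $\e\|x\|_1\le\|\Phi\|\,\|x\|$ for all
$x\in c_{00}$.

An {\it averaging projection} is an operator of the form
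$$
Px=\sum_k\frac1{\card A_k}\Bigl(\sum_{i\in A_k}\e_ix_i\Bigr)
\sum_{i\in A_k}\e_ie_i ,
$$
where $\e_i=\pm1$ and the $A_k$ are disjoint finite sets, which need not cover
$\N$. Every such operator is a contraction on $X$.

\begin{lem}\label{order}
Let $\Phi$ be norming for $v\in X(I)$. Then $\Phi_rv_r\ge0$ for every $r$, and
$|\Phi_r|\ge|\Phi_s|$ whenever $|v_r|>|v_s|$. If $X\not\approx\ell_1$ and $v$
has infinite support, then $\Phi_s=0$ whenever $v_s=0$.
\end{lem}

\begin{proof}
We have $\Phi(v')\le\Phi(v)$ for each $v'$ obtained from $v$ by permutations
and changes of sign. One change of sign gives $\Phi_rv_r\ge0$. A transposition
with suitable signs gives $(|v_r|-|v_s|)(|\Phi_r|-|\Phi_s|)\ge0$. In the last
statement, $|\Phi_s|\le\inf\{|\Phi_r|:r\in\supp v\}=0$.
\end{proof}

Let $P$ be a projection on $X$ with range $Y$ and matrix $p_{ij}=e_i^*(Pe_j)$.
For a finite set $F$ we denote by $P_F$ the operator on $\R^F$ with matrix
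$(p_{ij})_{i,j\in F}$. We call $P$ {\it stable} if
$$
\|Px\oplus z\|\le\|x\oplus z\|\qquad\text{for all }x,z\in X.
$$
This property is preserved when $P$ is conjugated by a change of signs.

\begin{lem}\label{stable}
A contractive projection with $\limsup_ip_{ii}=1$ is stable. This condition
holds if $Y$ has finite codimension or contains infinitely many basis vectors.
\end{lem}

\begin{proof}
Let $F$ and $G$ be disjoint finite sets. The operator $P_{F\cup G}$ is a
contraction. Average its conjugates by all changes of sign on $G$. The result
is the contraction $P_F\oplus\operatorname{diag}(p_{ii})_{i\in G}$. We may
choose $G$ of any given size with all its $p_{ii}$ as close to $1$ as we wish.
By symmetry, $\|P_Fx\oplus z\|\le\|x\oplus z\|$ for $x\in\R^F$ and
$z\in c_{00}$. Let $F$ increase to $\N$ and use density.

If $\Id-P=\sum_{k=1}^nf_k\otimes u_k$, then
$1-p_{ii}=\sum_kf_k(e_i)e_i^*(u_k)\to0$. If $e_i\in Y$, then $p_{ii}=1$.
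Finally, $|p_{ii}|\le1$ for all $i$.
\end{proof}

Suppose that $P$ is stable and that $W$ is a countable set. On
$X(\N\sqcup(W\times\N))$ consider
\begin{equation}\label{Q}
Q=\Id\oplus\bigoplus_{w\in W}P .
\end{equation}
Applying $P$ to one copy of $\N$ at a time, we see that $Q$ does not increase
the norm of finitely supported vectors. So $Q$ is a contractive projection. We
call $\Phi$ {\it invariant} if $\Phi Q=\Phi$; then the restriction $\f$ of
$\Phi$ to each copy satisfies $\f P=\f$. Every nonzero vector
$$
v=x\oplus\bigoplus_{w\in W}y_w,\qquad x\in X,\quad y_w\in Y,\quad
\sum_w\|y_w\|<\infty,
$$
has an invariant norming functional, since any norming functional can be
composed with $Q$.

\begin{lem}\label{signs}
Suppose that $X\not\approx\ell_1$, $X\not\approx c_0$, and that $P$ is stable.
Let $y\in Y$ and $y_j\ne0$. Then there is $\f\in X^*$ such that $\f P=\f$,
$\supp\f\subset\supp y$, $\f_iy_i\ge0$ for all $i$, and $\f_j\ne0$.
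Consequently:
\begin{itemize}
\item[(a)] if $Pe_j=0$, then every element of $Y$ vanishes at $j$;
\item[(b)] if $u\in c_{00}$ and $Pu$ vanishes on $\supp u$, then $Pu=0$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\tau=|y_j|/2$ and choose $n$ with $\tau\lambda(n)>\|y\|+1$. Let
$z=(\tau,\dots,\tau,\frac12,\frac14,\frac18,\dots)$, with $\tau$ repeated $n$
times. Let $\zeta\oplus\f$ be an invariant norming functional for $z\oplus y$.
By Lemma~\ref{order}, only $\f_j\ne0$ remains to be checked. If $\f_j=0$, the
same lemma shows that $\zeta$ vanishes on the first $n$ coordinates. Then
$\tau\lambda(n)\le\|z\oplus y\|\le1+\|y\|$, which is false.

Statement (a) follows from $\f_j=\f(Pe_j)$. For (b), suppose that $y=Pu\ne0$
and take $\f$ as above. Then $0<\f(y)=\f(u)=0$.
\end{proof}

The next lemma is our way of recognizing $\ell_p$. In it $\Phi(x)$ and
$\Phi(g)$ stand for $\Phi(x\oplus0)$ and $\Phi(0\oplus g)$.

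\begin{lem}\label{criterion}
Let $1\le p<\infty$, $K\ge1$ and $0\ne g\in X(I)$. Suppose that for each
$x\in c_{00}$ with $\|x\|_\infty\le1$ the vector $x\oplus g$ has a norming
functional $\Phi$ with
$$
K^{-1}\|x\|_p^p\,\Phi(g)\le\Phi(x)\le K\|x\|_p^p\,\Phi(g).
$$
Then $X\approx\ell_p$.
\end{lem}

\begin{proof}
If $\|x\|_p^p=1/K$, then $\Phi(x)\le\Phi(g)$, and so
$\|x\|\le\|x\oplus g\|\le2\Phi(g)\le2\|g\|$. Now let $\|x\|_p^p=K$. If
$\|x\|_\infty>1$, then $\|x\|>1$. Otherwise $\Phi(g)\le\Phi(x)$, and so
$\|g\|\le\|x\oplus g\|\le2\Phi(x)\le2\|x\|$. The two estimates prove the lemma
by homogeneity.
\end{proof}

\section{Projections which force $X$ to be isomorphic to $\ell_2$}

For $i\ne j$ let
$$
M_{ij}=\begin{pmatrix}p_{ii}&p_{ij}\\ p_{ji}&p_{jj}\end{pmatrix}.
$$
If $P$ is a direct sum of rank one projections on disjoint sets of coordinates,
then each $M_{ij}$ is diagonal or singular. This section shows what a single
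exception implies.

\begin{thm}\label{hilbert}
Suppose that $X\not\approx\ell_1$ and that $P$ is a stable projection on $X$.
If some $M_{ij}$ is invertible and not diagonal, then $X\approx\ell_2$.
\end{thm}

The columns of $P$ may have infinite support. The proof uses only the four
entries of $M_{ij}$, and the constant of equivalence depends only on them.

\begin{proof}
Write $M=M_{ij}$ and $B=M^{-1}-\Id=(b_{kl})_{k,l=1}^2$. The matrix $B$ is not
diagonal. After interchanging $i$ and $j$ and changing the sign of $e_j$, if
necessary, we have
$$
b_{12}>0,\qquad |b_{21}|\le b_{12}.
$$
Put $L=1+8\max(|b_{11}|,|b_{22}|)/b_{12}$.

For $w\in\R^2$ let $u=M^{-1}w$ and $y(w)=P(u_1e_i+u_2e_j)\in Y$. The $i$-th and
$j$-th coordinates of $y(w)$ are $w_1$ and $w_2$. We call these two coordinates
the {\it head} of $y(w)$, and we call $T(w)=y(w)-w_1e_i-w_2e_j$ its {\it tail}.
If $\f P=\f$ and $\hat\f=(\f_i,\f_j)$, then
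\begin{equation}\label{pairing}
\f(y(w))=\hat\f\cdot M^{-1}w,\qquad \f(T(w))=\hat\f\cdot Bw .
\end{equation}

Given $s,t>0$ and an integer $n\ge2$, put $N=n^2$. Let $\Gamma(s,t,n)$ be the
closed polygon whose vertices are, in this order,
\begin{align*}
&\text{bottom:}&&(ls/N,\,0),&&l=0,1,\dots,N-1;\\
&\text{right:}&&(s,\,lt/n),&&l=0,1,\dots,n-1;\\
&\text{top:}&&(ls/N,\,t),&&l=N-1,N-2,\dots,1;\\
&\text{left:}&&(0,\,lt/n),&&l=n,n-1,\dots,1.
\end{align*}
It has at most $4n^2$ vertices. Note that the corner $(s,t)$ is cut off.

Fix an integer $n_0\ge2L$. For $k\ge0$ put $t_k=2^{-k}$, $n_k=n_0(k+1)^2$ and
$$
\Gamma_k=\Gamma\bigl((1+n_k^{-1})t_k,\ t_{k+1},\ n_k\bigr),\qquad
\Gamma_k'=\Gamma\bigl((1+n_k^{-1})t_{k+1},\ t_k,\ n_k\bigr).
$$
Each of these polygons has $1/4\le s/t\le4$. Let $W$ be the disjoint union of
their vertex sets. Since $\sum_kn_k^22^{-k}<\infty$, the number
$C=\sum_{w\in W}\|M^{-1}w\|_1$ is finite. Hence we can define
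$$
g=\bigoplus_{w\in W}y(w),\qquad 1\le\|g\|\le C .
$$

Now take $x\in c_{00}$ with $\|x\|_\infty\le1$, and let $\Phi$ be an invariant
norming functional for $v=x\oplus g$. Denote by $\hat\f(w)=(\f_1(w),\f_2(w))$
the two coordinates of $\Phi$ on the head of the copy indexed by $w$. By
Lemma~\ref{order} they are nonnegative, and they vanish where the corresponding
coordinate of $w$ is zero. For $a>0$ set
$$
\psi(a)=\sup\{|\Phi_r|:\ |v_r|\le a\}.
$$
By the definition and Lemma~\ref{order},
\begin{equation}\label{psi}
|\Phi_r|\le\psi(a)\ \text{ if }|v_r|\le a,\qquad
|\Phi_r|\ge\psi(a)\ \text{ if }|v_r|>a .
\end{equation}
We verify the hypothesis of Lemma~\ref{criterion} in three steps.

\medskip\noindent
{\bf Assertion 1:} Let $w^1,\dots,w^R$ be the vertices of one of the polygons,
$w^{R+1}=w^1$ and $\Delta^m=w^m-w^{m+1}$. Then
$\sum_m\hat\f(w^m)\cdot B\Delta^m\ge0$.

\medskip\noindent
{\bf Assertion 2:} Let $\Gamma(s,t,n)$ be one of the polygons, and let $\alpha$
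be the mean of the $n$ numbers $\alpha_l=\f_1(s,lt/n)$, $0\le l<n$. Then
$$
\frac\alpha s\le\Bigl(1+\frac{4L}n\Bigr)\frac{\psi(t)}t .
$$

\medskip\noindent
{\bf Assertion 3:} Let $q=\psi(1)$ and
$\Theta=\prod_{k\ge0}(1+n_k^{-1})(1+4Ln_k^{-1})<\infty$. Then
$$
\frac q{2\Theta}\|x\|_2^2\le\Phi(x)\le2\Theta q\|x\|_2^2,\qquad
q\le\Phi(g)\le9n_0Cq .
$$

\medskip
To prove Assertion 1, form $v'$ from $v$ by putting the tail $T(w^{m+1})$ in
place of $T(w^m)$ for every $m$. This is a permutation of coordinates, so
$\Phi(v-v')\ge0$. By \eqref{pairing}, $\Phi(v-v')$ is the sum in the assertion.

To prove Assertion 2, put $S_{kl}=\sum_m\f_k(w^m)\Delta^m_l$, so that
Assertion 1 reads $\sum_{k,l}b_{kl}S_{kl}\ge0$. The vector $\Delta^m$ equals
$(-s/N,0)$ on the bottom, $(s/N,0)$ on the top and $(0,t/n)$ on the left. On
the right it equals $(0,-t/n)$, except at the last vertex, where it is
$(s/N,-t/n)$. We have $\f_1=0$ on the left, $\f_2=0$ on the bottom, and
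$0\le\f_2\le\psi(t)$ on the whole polygon. Therefore
\begin{equation}\label{off}
S_{12}=-t\alpha,\qquad 0\le S_{21}\le s\psi(t).
\end{equation}

For $S_{11}$, write $\beta_l=\f_1(ls/N,0)$ for $0\le l<N$,
$\tau_l=\f_1(ls/N,t)$ for $1\le l<N$, and $\tau_N=\alpha_{n-1}$. Then
$$
S_{11}=\frac sN\Bigl(\sum_{l=1}^N\tau_l-\sum_{l=0}^{N-1}\beta_l\Bigr).
$$
Lemma~\ref{order} gives $\beta_{l-1}\le\tau_l$ for $1\le l\le N$ and
$\tau_l\le\beta_{l+1}$ for $1\le l\le N-2$. It also gives
$\tau_{N-1}\le\tau_N\le n\alpha$. As $N=n^2$, we obtain
\begin{equation}\label{S11}
0\le S_{11}\le\frac sN(\tau_{N-1}+\tau_N)\le\frac{2s\alpha}n .
\end{equation}
In the same way, the terms of
$$
S_{22}=\frac tn\Bigl(\sum_{l=1}^n\f_2(0,lt/n)
-\sum_{l=0}^{n-1}\f_2(s,lt/n)\Bigr)
$$
interlace, and so
\begin{equation}\label{S22}
0\le S_{22}\le\frac{2t\psi(t)}n .
\end{equation}
From Assertion 1, \eqref{off}--\eqref{S22} and $|b_{21}|\le b_{12}$ we get
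$$
b_{12}t\alpha\le b_{12}s\psi(t)+\frac{2|b_{11}|s\alpha}n
+\frac{2|b_{22}|t\psi(t)}n .
$$
Divide by $b_{12}st$ and use $1/4\le s/t\le4$. This gives
$$
\Bigl(1-\frac Ln\Bigr)\frac\alpha s\le\Bigl(1+\frac Ln\Bigr)\frac{\psi(t)}t ,
$$
and Assertion 2 follows because $L/n\le1/2$.

To prove Assertion 3, let $q_k=\psi(t_k)/t_k$ and
$\theta_k=(1+n_k^{-1})(1+4Ln_k^{-1})$. In Assertion 2 we have
$\alpha\ge\psi(a)$ for every $a<s$, by \eqref{psi}. So $\Gamma_k$ gives
$q_k\le\theta_kq_{k+1}$, and $\Gamma_k'$ gives $q_{k+1}\le\theta_kq_k$. Hence
$\Theta^{-1}q\le q_k\le\Theta q$ for all $k$. If $t_{k+1}<|x_r|\le t_k$, then
$\psi(t_{k+1})\le|\Phi_r|\le\psi(t_k)$, and thus
$$
\frac q{2\Theta}\,x_r^2\le\Phi_rx_r\le2\Theta q\,x_r^2 .
$$
Summing over $r$ gives the estimates for $\Phi(x)$.

All terms $\Phi_rv_r$ are nonnegative, and $g$ has a coordinate larger than
$1$. So $\Phi(g)\ge q$ by \eqref{psi}. For the upper bound, observe that the
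only head coordinates which can exceed $1$ are first coordinates of vertices of
$\Gamma_0$. On all other head coordinates $\Phi$ is at most $q$. For $\Gamma_0$,
Assertion 2 gives $\alpha\le\frac32\cdot3\cdot2\psi(\frac12)\le9q$. By
Lemma~\ref{order}, $\f_1\le\max_l\alpha_l\le9n_0q$ on all of $\Gamma_0$.
Therefore, by \eqref{pairing},
$$
\Phi(g)=\sum_{w\in W}\hat\f(w)\cdot M^{-1}w\le9n_0Cq .
$$
This proves Assertion 3. Since $g$, $C$, $\Theta$ and $n_0$ do not depend on
$x$, Lemma~\ref{criterion} applies with $p=2$.
\end{proof}

\section{One-complemented subspaces of symmetric sequence spaces}

We can now state our main theorem.

\begin{thm}\label{main}
Let $X$ be an infinite dimensional real Banach space with a 1-symmetric basis.
Let $P$ be a contractive projection on $X$ with $\limsup_ip_{ii}=1$ or, more
generally, a stable projection. Then at least one of the following holds:
\begin{itemize}
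\item[(a)] $P$ is an averaging projection;
\item[(b)] $X\approx\ell_p$ for some $1\le p<\infty$, or $X\approx c_0$, and
$P$ is contractive for the usual norm of that space.
\end{itemize}
\end{thm}

The proof is given after the corollaries and examples. The first corollary
follows at once from the theorem and Lemma~\ref{stable}.

\begin{cor}\label{cor:main}
Suppose that $X\not\approx c_0$ and $X\not\approx\ell_p$ for all
$1\le p<\infty$. Let $Y$ be a closed subspace which has finite codimension or
contains infinitely many basis vectors. Then $Y$ is 1-complemented if and only
if it is the closed span of disjoint vectors of the form $\sum_{i\in A}\pm e_i$.
In that case the averaging projection is the only contractive projection onto
$Y$.
\end{cor}

This applies to every Lorentz space $\ell_{w,p}$ with $1\le p<\infty$,
$w_n\to0$ and $\sum w_n=\infty$, in every finite codimension. It also applies
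to every separable Orlicz sequence space whose Orlicz function is not
equivalent at zero to a power, with the Luxemburg or the Orlicz norm. For these
spaces the assumption in \cite[Corollary~8]{R98} that $Y$ contains a basis
vector is thus unnecessary. The corollary remains true under any 1-symmetric
renorming.

\begin{cor}\label{cor:hyp}
Let $f\ne0$ and suppose that $\ker f$ is 1-complemented in $X$. If $f$ is not a
multiple of some $e_i^*$ or $e_i^*\pm e_j^*$, then $X\approx\ell_p$ for some
$p$, or $X\approx c_0$. If $\card(\supp f)\ge3$, then $X\approx\ell_2$ or
$X\approx c_0$.
\end{cor}

\begin{cor}\label{cor:KW}
Suppose that $X\not\approx\ell_2$, and let $Y$ be a 1-complemented subspace
which has finite codimension or contains infinitely many basis vectors. Then
$Y$ has a 1-unconditional basis. If also $X\not\approx c_0$, this basis can be
chosen to consist of disjoint vectors.
\end{cor}

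All the spaces in Theorem~\ref{main}(b) occur, and equivalence of norms cannot
be improved to equality.

\begin{example}
Let $1\le p<\infty$, $0<\gamma<1$ and $\mu=(1+\gamma^p)^{1/p}$. Renorm $\ell_p$
by
$$
\|x\|=\max\bigl(\|x\|_\infty,\ \mu^{-1}\|x\|_p\bigr).
$$
Let $P$ act on the first two coordinates as a contractive projection of
$\ell_p^2$ onto the span of $(1,\gamma)$, and as the identity on the others.
Then $\|Px\|_p\le\|x\|_p$, and the first two coordinates of $Px$ are at most
$\mu^{-1}\|x\|_p$ in modulus. So $P$ is contractive for the new norm, and it is
not an averaging projection.

For $p=2$ and $\mu=\sqrt{3/2}$ the same argument applies to the orthogonal
projection onto the hyperplane $x_1+x_2+x_3=0$; compare \cite[Example~3]{R97}.
In $c_0$ the projection $Px=(\frac12(x_2+x_3),x_2,x_3,\dots)$ is contractive.
These last two hyperplanes are not spanned by disjoint vectors, so both
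exceptions in the second part of Corollary~\ref{cor:hyp} are needed.
\end{example}

In infinite codimension, finitely many basis vectors in the range are not
enough.

\begin{example}
Fix $m\ge3$ and let $X$ be the completion of $c_{00}$ for the norm
$$
\|x\|=\max\Bigl(\|x\|_2,\ m^{-1/2}\sum_nn^{-1/4}x_n^*\Bigr),
$$
where $(x_n^*)$ is the non-increasing rearrangement of $(|x_n|)$. Here
$\lambda(n)$ has order $n^{3/4}$, while $\|\sum_{n\le N}n^{-3/4}e_n\|$ has
order $\log N$. So the basis is not equivalent to that of $c_0$ or of any
$\ell_p$. On $\operatorname{span}\{e_1,\dots,e_m\}$ the norm is Euclidean.
Hence the orthogonal projection onto
$\{x\in\operatorname{span}\{e_1,\dots,e_m\}:x_1+x_2+x_3=0\}$ is contractive on
$X$. It fixes $m-3$ basis vectors and is not an averaging projection.
\end{example}

\begin{proof}[Proof of Corollaries~\ref{cor:hyp} and~\ref{cor:KW}]
We use the following form of \cite[Theorem~2.a.4]{LT}: a contractive projection
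on $\ell_p$, $1\le p<\infty$, $p\ne2$, is given by
$x\mapsto\sum_kz_k(x)u_k$, with disjoint vectors $u_k$ and functionals $z_k$
biorthogonal to them. By Lemma~\ref{stable} and Theorem~\ref{main}, it follows
that $Y$ is spanned by disjoint vectors unless $X\approx\ell_2$ or
$X\approx c_0$. Such vectors form a 1-unconditional basis of $Y$.

Suppose that a hyperplane $\ker f$ is spanned by disjoint vectors. Then either
some index $i$ lies outside all their supports, or one of them, say $u$, has
two nonzero coordinates $u_i,u_j$. So $f$ is a multiple of $e_i^*$ or of
$u_je_i^*-u_ie_j^*$. For an averaging projection $|u_i|=|u_j|$.
Corollary~\ref{cor:hyp} follows.

It remains to prove Corollary~\ref{cor:KW} when $X\approx c_0$ and $P$ is
contractive on $c_0$. Apply the quoted theorem to $P^*$ on $\ell_1$. We obtain
disjoint $u_k\in\ell_1$ and $z_k\in\ell_\infty$ with $u_k(z_l)=\delta_{kl}$
such that $Px=\sum_ku_k(x)z_k$ coordinatewise. For $i\in\supp u_k$ the vector
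$Pe_i$ is a nonzero multiple of $z_k$, and $Pe_i=0$ for all other $i$. So the
$z_k$ belong to $Y$ and span a dense subspace of it. Given signs $\e_k$, let
$D$ be a change of signs which equals $\e_k$ on $\supp u_k$. For finite sums,
$PD\sum a_kz_k=\sum\e_ka_kz_k$. Since $PD$ is a contraction on $X$, the $z_k$
form a 1-unconditional basis of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{stable} we may assume that $P$ is stable. The proof consists of
three assertions.

\medskip\noindent
{\bf Assertion 1:} If $X\approx\ell_p$ or $X\approx c_0$, then (b) holds.

\medskip\noindent
{\bf Assertion 2:} Suppose that $X$ is not equivalent to $\ell_1$, $\ell_2$ or
$c_0$. Then the set $S=\{j:Pe_j\ne0\}$ splits into disjoint sets $A$ with the
following property. For each $A$ there are $y\in Y$ with $\supp y=A$ and
numbers $h_j$, $j\in A$, such that
$$
Pe_j=h_jy,\qquad h_jy_j>0\quad(j\in A),\qquad \sum_{j\in A}h_jy_j=1 .
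$$

\medskip\noindent
{\bf Assertion 3:} In the situation of Assertion 2, suppose that $|y_j|$ or
$|h_j|$ is not constant on some $A$. Then $X\approx\ell_p$ for some
$1\le p<\infty$.

\medskip
These assertions imply the theorem. Indeed, suppose that (b) fails. By
Assertion 1 the basis is not equivalent to that of $c_0$ or of any $\ell_p$.
By Assertions 2 and 3, $|y_j|$ and $|h_j|$ are constant on each $A$. As
$y\in c_0$, each $A$ is finite, and $P$ is an averaging projection.

To prove Assertion 1, let $p=\infty$ in the case of $c_0$. Fix a finite set $F$
and $m\ge1$. The operator $P_F^{\otimes m}$ on $\R^{F^m}$ is a product of $m$
operators, each of which is a direct sum of copies of $P_F$. Each factor is a
compression of the contraction \eqref{Q}, so $P_F^{\otimes m}$ is a contraction
for the norm of $X$. Hence there is a constant $C$, independent of $m$, such
that
$$
\|P_Fx\|_p^m=\|P_F^{\otimes m}x^{\otimes m}\|_p\le C\|x^{\otimes m}\|_p
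=C\|x\|_p^m\qquad(x\in\R^F).
$$
Take $m$-th roots and let $m\to\infty$. Then let $F$ increase to $\N$.

To prove Assertion 2, note that every $M_{ij}$ is diagonal or singular, by
Theorem~\ref{hilbert}. For $i\in S$ put $A(i)=\supp Pe_i$. By
Lemma~\ref{signs}(a) and (b), $i\in A(i)\subset S$. Let $j\in A(i)$, $j\ne i$.
Then $p_{ji}\ne0$, so $M_{ij}$ is singular. Thus there is a nonzero $u$
supported in $\{i,j\}$ such that $Pu$ vanishes at $i$ and $j$. By
Lemma~\ref{signs}(b), $Pu=0$. Hence the nonzero vectors $Pe_i$ and $Pe_j$ are
proportional, and $A(j)=A(i)$. So the sets $A(i)$ form a partition of $S$.

For $A=A(i)$ take $y=Pe_i$. Then $Pe_j=h_jy$ with $h_j\ne0$ for $j\in A$, and
$Py=y$ gives $\sum_jh_jy_j=1$. Every functional with $\f P=\f$ satisfies
\begin{equation}\label{block}
\f_j=h_j\f(y)\qquad(j\in A).
\end{equation}
Lemma~\ref{signs} provides such a functional with $\f(y)>0$ and
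$\f_jy_j\ge0$. Therefore $h_jy_j>0$.

To prove Assertion 3, change signs so that $y_l>0$ and $h_l>0$ for $l\in A$.
We can choose distinct $i,j\in A$ such that either $y_j<y_i$, or $y_j=y_i$ and
$h_j<h_i$. Rescale $y$ and $h$ so that $y_i=1$, and put
$$
\gamma=y_j\in(0,1],\qquad \delta=h_j/h_i>0 .
$$
If $\gamma<1$, let $W=\{0,1,2,\dots\}$. If $\gamma=1$, let $W=\{0,1,\dots,m\}$
with $m\ge1$ arbitrary. Define
$$
g=\bigoplus_{k\in W}\gamma^{k-1}y,\qquad v=x\oplus g,
$$
where $x\in c_{00}$ and $\|x\|_\infty\le1$. We denote by $(k,l)$ the $l$-th
coordinate of the $k$-th copy, and by $y^{(k)}$ the vector $y$ placed in that
copy.

Whenever $k,k+1\in W$, the coordinates $(k,j)$ and $(k+1,i)$ of $v$ both equal
$\gamma^k$. These pairs of coordinates are disjoint. Let $R$ be the operator
which replaces both members of each pair by their mean and leaves the other
coordinates unchanged. Then $R$ is a contraction and $Rv=v$. With $Q$ as in
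\eqref{Q}, the map $\Phi\mapsto\Phi RQ$ is weak$^*$ continuous and affine, and
it preserves the weak$^*$ compact convex set of norming functionals for $v$. By
the Markov--Kakutani theorem it has a fixed point $\Phi$. Since $Q^2=Q$, this
functional is invariant. Put $a_k=\Phi(y^{(k)})$. By \eqref{block},
$\Phi_{(k,l)}=a_kh_l$ for $l\in A$.

Let $D_k=\Phi_{(k+1,i)}-\Phi_{(k,j)}$ for $k,k+1\in W$, and let $D_{-1}=0$.
From $\Phi=\Phi RQ$ and $Qy^{(k)}=y^{(k)}$ we get, whenever $k,k+1\in W$,
$$
0=\Phi(Ry^{(k)}-y^{(k)})=\tfrac12(\gamma D_k-D_{k-1}).
$$
By induction all $D_k$ vanish. This says that $a_{k+1}h_i=a_kh_j$, that is,
\begin{equation}\label{geom}
a_k=\delta^ka_0\qquad(k\in W).
\end{equation}

Suppose first that $\gamma=1$, so that $\delta<1$. Take $x=0$. Then
$$
\lambda(m+1)\le\|g\|=\sum_{k=0}^ma_k\le\frac{\|y\|}{1-\delta}
$$
for every $m$, which contradicts $X\not\approx c_0$.

Thus $\gamma<1$. By Lemma~\ref{order}, $a_0\ge0$. If $a_0=0$, then
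$\Phi(g)=0$ by \eqref{geom}. Moreover $\Phi(x)=0$ by Lemma~\ref{order}, because
$\Phi_{(0,i)}=0$ and $v_{(0,i)}=1/\gamma>\|x\|_\infty$. This is impossible, so
$a_0>0$. The sequence $(a_k)$ is bounded, hence $\delta\le1$. Write
$\delta=\gamma^{p-1}$ with $1\le p<\infty$; this $p$ does not depend on $x$.

If $\gamma^{k+1}<|x_r|\le\gamma^k$, then $v_{(k+2,i)}<|x_r|<v_{(k,i)}$. By
Lemma~\ref{order} and \eqref{geom},
$$
a_0h_i\delta^{k+2}\le|\Phi_r|\le a_0h_i\delta^k .
$$
Also $\delta^{k+1}\le|x_r|^{p-1}\le\delta^k$. Summing over $r$, and using
\eqref{geom} once more, we obtain
$$
a_0h_i\delta^2\|x\|_p^p\le\Phi(x)\le a_0h_i\delta^{-1}\|x\|_p^p,\qquad
\Phi(g)=\frac{a_0}{\gamma(1-\gamma\delta)} .
$$
Lemma~\ref{criterion} now gives $X\approx\ell_p$. This proves Assertion 3 and
the theorem.
\end{proof}

\end{document}
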